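\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\XX}{\mathcal X}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathsf U}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\dP}{\dim_{\mathrm P}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

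\title[Prescribed singular times for wild H\"older solutions]{Prescribed singular times and the energy inequality for wild H\"older solutions of the hypodissipative Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which compact sets $K$ of times can be the singular set of a $C^\beta$ solution of the hypodissipative Navier--Stokes or Euler equations on $\T^d$, $d\ge2$. If $\dH K>\frac{2}{1-\beta}\max\{\beta,\gamma\dP K\}$, any two smooth solutions with the same mean can be joined by a solution that is smooth outside $K$. If this holds locally, the singular set can be made equal to $K$. The threshold $\frac{2\beta}{1-\beta}$ is optimal, and the term involving the packing dimension cannot be deleted. For every $\gamma<\frac12$ we also find a dense set of data with infinitely many H\"older solutions that have epochs of regularity and obey the energy inequality from the initial time.
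\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, $\nu\ge0$ and $0<\gamma<\frac12$. On $\T^d=(\mathbb R/2\pi\mathbb Z)^d$ we study the system
\begin{equation}\label{NS}
\partial_tv+\Div(v\otimes v)+\nabla p+Lv=0,\qquad \Div v=0,\qquad L:=\nu(-\Delta)^\gamma .
\end{equation}
All weak solutions in this paper are continuous. A time is \emph{regular} if $v$ is smooth on $J\times\T^d$ for some neighborhood $J$ of it. The remaining times form the closed \emph{singular set} $\BB(v)$. We write
\[
\EE_v(t):=\frac12\|v(t)\|_{L^2}^2+\nu\int_0^t\|(-\Delta)^{\gamma/2}v\|_{L^2}^2,\qquad s_\beta:=\frac{2\beta}{1-\beta},
\]
and $\XX^\beta:=C^0_tC^\beta_x\cap L^2_tH^\gamma_x$. For the Euler equations ($\nu=0$) the exponent $\gamma$ plays no role, and we take $\gamma=\beta$.

The convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS} led to non-conservative $C^\beta$ Euler flows for every $\beta<\frac13$. This is due to Isett \cite{Is} in three dimensions (see also \cite{BDSV}) and to Giri and Radu \cite{GR} in two. For \eqref{NS} with $d=3$, non-unique H\"older solutions obeying the energy inequality were found by Colombo, De Lellis and De Rosa \cite{CDD} for $\gamma<\frac15$, and by De Rosa \cite{DR} for $\gamma<\frac13$. Gorini \cite{Go} proved $L^2$-density of such wild data for $\gamma<\frac13$. For the Euler equations, admissible solutions from a class of rough data were recently constructed in \cite{CZZ}.

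Wild solutions with \emph{epochs of regularity}, meaning that $\dH\BB(v)<1$, first appeared in \cite{BCV} and then in \cite{CL}. In the H\"older class, De Rosa and Haffter \cite{DH} showed that a non-conservative $C^\beta$ Euler flow has $\dH\BB(v)\ge s_\beta$. They conjectured that this is sharp, and built examples with dimension at most $(\frac{1+\beta}{2(1-\beta)})^+$. Bulut, Huynh and Palasek \cite{BHP} reached the same dimension for \eqref{NS} when $d\ge3$, $\beta<\frac13$ and $\beta+2\gamma<1$, with solutions in $C^0_tC^{\beta-}_x\cap L^1_tC_x^{\frac{1-\beta}2-}$. They asked whether the singular set can be made smaller, and whether the solutions can satisfy some form of the energy inequality.

We answer both questions. For the first we show that the singular set can be chosen in advance. Let $0<\beta<1$, and call a compact set $K\subset\mathbb R$ \emph{thick} if its Hausdorff and packing dimensions satisfy
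\begin{equation}\label{thick}
\dH K>\frac{2}{1-\beta}\max\{\beta,\ \gamma\dP K\}.
\end{equation}
Thick sets exist exactly when $\beta<\frac13$ and $\beta+2\gamma<1$. In this range, \eqref{thick} reduces to $\dH K>s_\beta$ if $\gamma\le\beta$, and also if $\dH K=\dP K$.

\begin{thm}\label{thm1}
Let $K\subset(0,T)$ be thick, and let
\[
0<\beta_1<(1-\beta)\frac{\dH K}{\dP K}-\beta .
\]
Let $V_1,V_2$ be smooth solutions of \eqref{NS} on $[0,T]$ with the same spatial mean. Then there is a weak solution $v\in\XX^\beta\cap L^1_tC^{\beta_1}_x$ such that
\[
v=V_1\text{ on }[0,\min K],\qquad v=V_2\text{ on }[\max K,T],\qquad \BB(v)\subset K .
\]
\end{thm}

\begin{thm}\label{thm2}
Let $K\subset(0,T)$ be compact and nonempty, and suppose that every open interval meeting $K$ contains a thick subset of $K$. For $V_1,V_2$ as above there is a weak solution $v\in\XX^\beta$ with $v=V_1$ on $[0,\min K]$, $v=V_2$ on $[\max K,T]$, and $\BB(v)=K$.
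\end{thm}

\begin{thm}\label{thm3}
Let $0<\beta<\frac13$, $\beta+2\gamma<1$ and $\varepsilon>0$. Let $V$ be a smooth solution on $[0,T']$, and let $0<T<T'$. There is a datum $v_0$ with $\|v_0-V(0)\|_{C^\beta}<\varepsilon$ from which start infinitely many weak solutions $v\in\XX^\beta$ on $[0,T]$ with
\[
\dH\BB(v)<s_\beta+\varepsilon,\qquad \EE_v(t)<\EE_v(0)\quad\text{for all }t\in(0,T].
\]
\end{thm}

The next result shows how far these statements can be pushed.

\begin{thm}\label{thm4}
Let $0<\beta<\frac13$, and let $v\in C^0([0,T];C^\beta)$ be a weak solution.
\begin{enumerate}
\item[(a)] If $\mathcal H^{s_\beta}(\BB(v))=0$, then $\EE_v$ is finite and non-increasing, and $v$ coincides with any smooth solution having the same datum.
\item[(b)] If $\EE_v$ is finite and non-increasing, then the first singular time after a regular time is the blow-up time of a smooth solution. In particular, for $d=2$ no singular time comes after a regular one.
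\item[(c)] Let $\nu>0$, $\frac13<\gamma<\frac12$, $0<\tau<1$ and $T=1$. There is a compact set $K\subset(0,1)$ with $\dH K=\tau$ and the following property. If $\beta<1-2\gamma$ is close enough to $1-2\gamma$, then $v(0)=0$ and $\BB(v)\subset K$ imply $v\equiv0$.
\end{enumerate}
\end{thm}

Part (a) is the argument of \cite{DH}, adapted to the presence of dissipation. Part (b) is a direct consequence of weak--strong uniqueness.

\begin{rem}
Take for $K$ a self-similar Cantor set. In the whole range of $\beta,\gamma$ treated in \cite{BHP}, and also for $d=2$, Theorem \ref{thm1} then gives
\[
\dH\BB(v)\le\Big(\frac{2\beta}{1-\beta}\Big)^+,\qquad \beta_1=(1-2\beta)^- .
\]
Both exponents are optimal. For the first this is Theorem \ref{thm4}(a). If $\beta_1>1-2\beta$, interpolation puts $v$ in $L^3_tC_x^{\frac13+}$. The argument of \cite{CET} then gives the energy equality, and so $v=V_1$.

If $\gamma\le\beta$, or if $\dH K=\dP K$, Theorems \ref{thm1} and \ref{thm4}(a) decide whether $K$ supports wild solutions unless $\dH K=s_\beta$. For example, let $\beta+2\gamma<1$. A copy of the middle-thirds Cantor set is the exact singular set of a $C^\beta$ solution joining $V_1$ to $V_2$ when $\beta<\log2/\log18$, and it is not when $\beta>\log 2/\log 18$. For $d=2$, Theorem \ref{thm4}(a),(b) also give a converse to Theorem \ref{thm2}: an open subinterval of $(0,T)$ that meets $\BB(v)$ meets it in a set of positive $\mathcal H^{s_\beta}$ measure.

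In Theorem \ref{thm4}(c) we have $s_\beta<\frac{1-2\gamma}{\gamma}<1$, so $\tau$ may exceed $s_\beta$. Thus, in the presence of viscosity, the condition $\dH K>s_\beta$ alone is not sufficient in Theorem \ref{thm1}.
\end{rem}

To keep the singular set inside $K$, the equations must be solved exactly across the gaps of $K$. These gaps are much longer than the turnover time of the oscillations that cross them. We therefore use oscillations with a single phase, which can be continued exactly for such times in a class of analytic two-scale profiles. A wave is switched on in many small steps at times of $K$, acts on the mean flow across a gap, and is switched off in the same way. Each small step is a jump between exact solutions, and is resolved at the next stage.

Several ingredients come from earlier work. Large-amplitude waves with a single phase were analyzed, at the level of asymptotic expansions, by Cheverry \cite{Ch}. Coordinates following the mean flow are those of Andrews and McIntyre \cite{AM}, and profiles in Lagrangian coordinates are also used in the recent blow-up construction \cite{ABC}. Analyticity compensates for the loss of a derivative as it does for the hydrostatic Euler equations \cite{KTVZ}. Separating directions in time comes from \cite{CL,GR}, and repeating the correction a fixed large number of times comes from \cite{GR}. Our estimates for potentials follow \cite{Is,BDSV,DR,BHP}.

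\subsection*{Further comments and open questions}
We do not treat the endpoint $\dH K=s_\beta$. When $\gamma>\beta$ we also do not decide every set with $\dH K<\dP K$, and we do not claim that the second term in \eqref{thick} has its best form.

The energy inequality in Theorem \ref{thm3} is taken from the initial time only. By Theorem \ref{thm4}(b), the same statement with non-increasing $\EE_v$ is false for $d=2$. For $d\ge3$ it would contain a blow-up from smooth data, and we leave it open.

\subsection*{Outline of the paper}
Section \ref{sec2} states the iterative step, Proposition \ref{iter}, and derives Theorems \ref{thm1}--\ref{thm3} from it. Section \ref{sec3} reduces that step to gluing estimates and a perturbation result, which are proved in Sections \ref{sec4} and \ref{sec5}. Theorem \ref{thm4} is proved in Section \ref{sec6}. The appendix contains the geometric lemma on thick sets.

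\section{Preliminaries and the iteration scheme}\label{sec2}

We write $\|\cdot\|_{N+\alpha}$ for spatial H\"older norms, with $\|f\|_\alpha=\|f\|_0+[f]_\alpha$. The operator $\Delta^{-1}$ annihilates constants. We set
\[
Q:=\nabla\Delta^{-1}\Div,\qquad \PP:=1-Q,\qquad \RR f:=\Delta^{-1}\big(\nabla f+\nabla f^T-(\Div f)\Id\big).
\]
The tensor $\RR f$ is symmetric, and $\Div\RR f=f$ when $f$ has mean zero. Mikhlin multipliers of order zero, such as $Q$, $\nabla\RR$ and $\RR\Div$, are bounded on $C^{N+\alpha}$ for $0<\alpha<1$.

A \emph{piecewise smooth solution} is a right-continuous function of time that is a smooth solution of \eqref{NS}, up to the endpoints, between finitely many jumps.

\subsection{Formulation of the iterative argument}

Fix a thick set $K$. Our hypotheses are strict inequalities, so they survive a small increase of $\beta$. We run the scheme with a slightly larger exponent, again called $\beta$, and write $\beta'<\beta$ for the exponent in the theorems. Where $\beta_1$ is not specified we take $\beta_1=\beta'$. Since $\dP K\le1$, we can fix $\vartheta<\dH K/\dP K$, $\gamma'>\gamma$ and $c_0>0$ with
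\begin{equation}\label{c0}
\vartheta(1-\beta)\ge\max\{2\beta,2\gamma',\beta+\beta_1\}+2c_0,\qquad \beta-\beta'\ge2c_0 .
\end{equation}
Next we take $b>1$ close enough to $1$, depending on all of the above, and put
\[
\sigma:=(b-1)^2,\quad \alpha:=\frac\sigma8,\quad D:=\frac{d(d+1)}2,\quad M:=D\Big\lceil\frac6\sigma\Big\rceil,\quad N_0:=\Big\lceil\frac{8M}\sigma\Big\rceil .
\]
Finally, for large $a$ and an arbitrary $A\ge1$, let
\[
\lambda_q:=a^{b^q},\qquad \delta_q:=A\lambda_q^{-2\beta},\qquad \epsilon_q:=\lambda_q^{-\sigma},\qquad n_q:=\Big\lceil\epsilon_q^{-5}\frac{\delta_{q+1}}{\delta_{q+2}}\Big\rceil .
\]
Constants in $\lesssim$ never depend on $a$, $A$, $q$ or the time interval under consideration. We write $x\ll y$ if $x\lesssim\lambda_q^{-c}y$ for some $c>0$. The lower bound required of $a$ does not depend on $A$.

The iteration takes place on a tree of intervals, which is constructed in the appendix.

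\begin{lem}\label{tree}
There are finite families $\II_q$ of closed intervals with endpoints in $K$, independent of $A$, such that $\II_0=\{I_0\}$ and the following hold for every $I\in\II_q$.
\begin{enumerate}
\item[(i)] $\lambda_q^{-(1-\beta)}\le|I|\le\lambda_q^{-\vartheta(1-\beta)}$.
\item[(ii)] $I$ contains exactly $2Mn_q+1$ members of $\II_{q+1}$, called its children. They have disjoint interiors, and their lengths agree up to a factor $2$. Every member of $\II_{q+1}$ arises in this way.
\item[(iii)] List the children from left to right, and group all but the last into $2M$ consecutive blocks of $n_q$. Then consecutive blocks are separated by an open interval that meets $K$ and has length at least $\epsilon_q|I|$.
\end{enumerate}
\end{lem}

Let $\BB_q$ be the union of the intervals in $\II_q$, and let $\BB_\infty:=\bigcap_q\BB_q$. By (i) and (iii), $\BB_\infty$ is a closed subset of $K$ which is nowhere dense in $K$. By (i) and (ii),
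\begin{equation}\label{count}
\#\II_q\le\prod_{p<q}\epsilon_p^{-6}\frac{\delta_{p+1}}{\delta_{p+2}},\qquad\text{so}\qquad
|\BB_q|\le\frac{\delta_1}{\delta_{q+1}}\lambda_q^{6(b-1)-\vartheta(1-\beta)} .
\end{equation}

For $\mu\ge1$ and $I\in\II_q$ we define
\[
\|f\|_{(\mu)}:=\max_{0\le N\le N_0}\mu^{-N}\|f\|_{N+\alpha},\qquad \Lambda_I:=\delta_q^{-1/2}|I|^{-1}\le\lambda_q .
\]
The norm $\|\cdot\|_{(\mu)}$ decreases with $\mu$, and $\|fg\|_{(\mu)}\lesssim\|f\|_{(\mu)}\|g\|_{(\mu)}$.

\begin{defn}
A pair $(f^-,f^+)$ of smooth divergence-free fields is \emph{admissible} for $I\in\II_q$ if $\Lambda_I\ge1$, if $f^+-f^-=\PP\Div S$ for a smooth symmetric tensor $S$, and if
\[
\|\nabla f^\pm\|_{(\Lambda_I)}\le\epsilon_q|I|^{-1},\qquad\|S\|_{(\Lambda_I)}\le\delta_{q+1}|I| .
\]
\end{defn}

For an admissible pair, the smooth solutions $u^\pm$ with $u^\pm(\min I)=f^\pm$ exist on all of $I$, by Proposition \ref{glue}(b) below. The iterative step replaces one admissible jump by admissible jumps of the next generation.

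\begin{prop}[Iteration]\label{iter}
Let $(f^-,f^+)$ be admissible for $I\in\II_q$. There is a piecewise smooth solution $u$ on $I$ with the following properties, where by convention $u(\min I-)=f^-$.
\begin{enumerate}
\item[(a)] $u$ jumps only at left endpoints of children of $I$. At the left endpoint $t$ of a child, the pair $(u(t-),u(t))$ is admissible for that child.
\item[(b)] $u=u^+$ from the left endpoint of the last child onwards.
\item[(c)] $\|u-u^+\|_0+\lambda_{q+1}^{-1}\|u-u^+\|_1\le\epsilon_q^{-1}\delta_{q+1}^{1/2}$ on $I$.
\item[(d)] At some time $t^*\in I$ lying in no child, $u-u^+$ has mean zero and
\[
\|u-u^+\|_{L^2}^2\gtrsim\delta_{q+1},\qquad\|\RR(u-u^+)\|_0\lesssim\delta_{q+1}|I| .
\]
\end{enumerate}
\end{prop}

We prove this in Section \ref{sec3}. Here we draw its consequences.

\begin{prop}\label{limit}
Let $(f^-,f^+)$ be admissible for $I_0=[t_0,t_0']$. There is a weak solution $v$ on $I_0$, in $C^0_tC_x^{\beta'}\cap L^1_tC_x^{\beta_1}\cap L^2_tH^\gamma_x$, with $v(t_0)=f^-$, $v(t_0')=u^+(t_0')$, $\BB(v)\subset\BB_\infty$ and
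\begin{equation}\label{small}
\|v-u^+\|_{C^0_tC^{\beta'}_x}\lesssim A^{1/2}a^{-c_0},\qquad\|v-u^+\|^2_{L^2_tH^\gamma_x}\lesssim\delta_1a^{-c_0}.
\end{equation}
At some time $t^*\in I_0$, the difference $v-u^+$ satisfies Proposition \ref{iter}(d) with $q=0$.
\end{prop}

\begin{proof}
Let $v_0=u^+$, with $v_0(t_0-)=f^-$. Suppose that $v_q$ is a piecewise smooth solution that jumps only at left endpoints of intervals $I\in\II_q$, with admissible pairs there. On each $[\min I,\max I)$, replace $v_q$ by the solution given by Proposition \ref{iter}. By (a) and (b), the result $v_{q+1}$ has the same properties with $q+1$ in place of $q$. Also $v_{q+1}=v_q$ outside $\BB_q$.

By (c) and interpolation, $\|v_{q+1}-v_q\|_\theta\lesssim\epsilon_q^{-1}\delta_{q+1}^{1/2}\lambda_{q+1}^\theta$ for $0\le\theta\le1$. With \eqref{c0} and \eqref{count}, this gives
\begin{gather*}
\|v_{q+1}-v_q\|_{L^\infty_tC^{\beta'}_x}\lesssim A^{1/2}\lambda_q^{-c_0},\qquad
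\|v_{q+1}-v_q\|^2_{L^2_tC^{\gamma'}_x}\lesssim\delta_1\lambda_q^{-c_0},\\
\|v_{q+1}-v_q\|_{L^1_tC^{\beta_1}_x}\lesssim\delta_1A^{-1/2}\lambda_q^{-c_0}.
\end{gather*}
So $v_q$ converges in these three norms to a limit $v$, and \eqref{small} holds because $C^{\gamma'}\subset H^\gamma$.

Let $\PP\Div S_I$ be the jump of $v_q$ at $\min I$. Its $C^{\beta'}$ norm is $\lesssim\delta_{q+1}|I|\Lambda_I^{1+\beta'}\le\delta_q^{1/2}\lambda_q^{\beta'}$, which tends to zero. Hence $v$ is continuous with values in $C^{\beta'}$, and $v(t_0)=f^-$. The field $v_q$ solves \eqref{NS} up to these impulsive forces, and $\sum_{I\in\II_q}\|S_I\|_0\le\delta_{q+1}|I_0|\to0$. Thus $v$ is a weak solution. Finally, $v=v_q$ outside $\BB_q$, which gives the remaining assertions.
\end{proof}

We will extend $v$ beyond $I_0$ by smooth solutions with matching endpoint values. By uniqueness of smooth solutions, this creates no singular time outside $\BB_\infty$.

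\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $A\ge1$ so that $\delta_0=|I_0|^{-2}$, that is, $\Lambda_{I_0}=1$. Since $|I_0|\le a^{-2\beta}$, both $\epsilon_0|I_0|^{-1}$ and $\delta_1|I_0|=a^{-2\beta(b-1)}|I_0|^{-1}$ tend to infinity with $a$. So for large $a$ the pair $(V_1(t_0),V_2(t_0))$ is admissible, with $S=\RR(V_2-V_1)(t_0)$. Apply Proposition \ref{limit}, and extend by $V_1$ to the left and by $V_2$ to the right.
\end{proof}

Theorems \ref{thm2} and \ref{thm3} rest on the following variant.

\begin{lem}\label{bump}
Let $V$ be a smooth solution on $[0,T]$, let $K\subset(0,T)$ be thick, and let $\varepsilon>0$. There is a weak solution $v$, equal to $V$ outside $[\min K,\max K]$, such that $\BB(v)$ is a nowhere dense subset of $K$ and
\[
\|v-V\|_{\XX^{\beta'}}<\varepsilon,\qquad\max\EE_v>\max\{\EE_v(0),\EE_v(T)\}.
\]
\end{lem}

\begin{proof}
Take $A=1$. For large $a$ the pair $(V(t_0),V(t_0))$ is admissible for $I_0$, with $S=0$. Let $v$ be given by Proposition \ref{limit} and extended by $V$. The norm bound follows from \eqref{small}.

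By \eqref{c0} we have $|I_0|\le\delta_1$. So on any time interval the dissipation integrals of $v$ and $V$ differ by
\[
\lesssim\|v-V\|^2_{L^2_tH^\gamma_x}+|I_0|^{1/2}\|v-V\|_{L^2_tH^\gamma_x}=o(\delta_1)\qquad(a\to\infty),
\]
with constants depending on $V$. At the time $t^*$,
\[
\|v\|^2_{L^2}-\|V\|^2_{L^2}=\|v-V\|_{L^2}^2-2\int\nabla V:\RR(v-V)\gtrsim\delta_1 .
\]
Since $\EE_V$ is constant, $\EE_v(t^*)-\EE_V\gtrsim\delta_1$, while $\EE_v(0)=\EE_V$ and $\EE_v(T)=\EE_V+o(\delta_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Theorem \ref{thm1} to a thick subset of $K$. This gives a solution $v^0$ whose singular set is nowhere dense in $K$. Let $J_1,J_2,\dots$ be the open intervals with rational endpoints that meet $K$.

Suppose that $\BB(v^{n-1})$ is nowhere dense in $K$. Choose a closed interval $J\subset J_n$ of length less than $1/n$ that consists of regular times and whose interior meets $K$. Apply Lemma \ref{bump} on $J$, with a thick subset of $K$ lying in the interior of $J$. We obtain a solution $v^n$, as close to $v^{n-1}$ in $\XX^{\beta'}$ as we like, such that $\BB(v^n)$ is nowhere dense in $K$ and $\EE_{v^n}$ is not constant on $J_n$.

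This last property is open in $\XX^{\beta'}$. If the successive changes are small enough, $v^n$ therefore converges to a weak solution $v$ for which $\EE_v$ is non-constant on every $J_n$. Each time outside $K$ has a neighborhood on which only finitely many changes are made, so $\BB(v)\subset K$. Since $\EE_v$ is constant on intervals of regular times, the closed set $\BB(v)$ meets every $J_n$. Hence $\BB(v)=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $0<\tau<\min\{T,T'-T\}$ be so small that $\|V(t)-V(0)\|_{\beta'}<\varepsilon/2$ for $t\le\tau$. Let $K\subset(0,\tau)$ be a thick self-similar Cantor set of dimension less than $s_{\beta'}+\varepsilon$. Apply Lemma \ref{bump} on $[0,T']$, with $\varepsilon/2$ in place of $\varepsilon$.

Let $t_*$ be the last time at which the continuous function $\EE_v$ attains its maximum. Then $t_*<\tau$, and $\EE_v$ equals a constant smaller than $\EE_v(t_*)$ on $[\tau,T']$, where $v=V$. Choose infinitely many disjoint closed intervals in $(\tau,T)$, each containing a scaled copy of $K$ in its interior. Let $v^n$ be obtained from $v$ by applying Lemma \ref{bump} on the $n$th interval. If the change is small enough, then $\EE_{v^n}(t)<\EE_{v^n}(t_*)$ for all $t>t_*$. The solutions $v^n(t_*+\cdot)$ are distinct on $[0,T]$, have the common datum $v(t_*)$, and have the required properties.
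\end{proof}

\section{Proof of Proposition \ref{iter}}\label{sec3}

We first state the tools, and then combine them.

\subsection{The mollification step}

Let $P_\mu$ be a smooth Fourier cutoff that equals $1$ on frequencies up to $\mu$ and vanishes on frequencies above $2\mu$. For $1\le\mu'\le\mu$ we have
\begin{equation}\label{trunc}
\|f-P_\mu f\|_{(\mu)}\lesssim(\mu'/\mu)^{N_0}\|f\|_{(\mu')} .
\end{equation}
Truncated functions are measured in the analytic norms
\begin{equation}\label{an}
|f|_\rho:=\sum_{\mathbf n\in\mathbb N_0^d}\frac{(\rho/\mu)^{|\mathbf n|}}{\mathbf n!}\|\partial^{\mathbf n}f\|_\alpha .
\end{equation}
These norms are submultiplicative, and Bernstein's inequality gives $|P_\mu f|_2\lesssim\|f\|_\alpha$.

\subsection{The gluing step}

In the next statement all fields are smooth in space and piecewise smooth in time. The unknowns are continuous in time.

\begin{prop}[Gluing estimates]\label{glue}
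Let $\mu\ge1$, and consider a time interval of length at most $r$ starting at $t_0$.
\begin{enumerate}
\item[(a)] If $\|\nabla u\|_{(\mu)}\le1/r$ and $(\partial_t+u\cdot\nabla+L)f=h$, then
\[
\|f(t)\|_{(\mu)}\lesssim\|f(t_0)\|_{(\mu)}+\int_{t_0}^t\|h\|_{(\mu)} .
\]
\item[(b)] If $f$ is divergence-free and $r\|\nabla f\|_{(\mu)}$ is small enough, then the smooth solution $u$ with $u(t_0)=f$ exists on the whole interval, and $\|\nabla u\|_{(\mu)}\lesssim\|\nabla f\|_{(\mu)}$.
\item[(c)] Let $u^+$ solve \eqref{NS}. Let $\bar u$ be divergence-free and solve
\[
\partial_t\bar u+\Div(\bar u\otimes\bar u+R)+\nabla\bar p+L\bar u=0
\]
with $R$ symmetric. Assume that $\|\nabla u^+\|_{(\mu)}+\|\nabla\bar u\|_{(\mu)}\le\eta/r$ with $\eta\le1$, and that $(u^+-\bar u)(t_0)=\PP\Div S_0$ with $S_0$ symmetric. Then $u^+-\bar u=\PP\Div S$ for a symmetric $S$ with $S(t_0)=S_0$ and
\[
(\partial_t+\bar u\cdot\nabla+L)S=R+\mathcal Q,\qquad\|\mathcal Q\|_{(\mu)}\lesssim\frac\eta r\|S\|_{(\mu)} .
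\]
Moreover $\|S(t)\|_{(\mu)}\lesssim\|S_0\|_{(\mu)}+\int_{t_0}^t\|R\|_{(\mu)}$.
\end{enumerate}
\end{prop}

\subsection{The perturbation step}

Fix $e_1,\dots,e_D\in\mathbb Z^d$ such that the matrices $e_i\otimes e_i$ form a basis of the symmetric matrices, and write $S=\sum_iS^ie_i\otimes e_i$. Fix also $k_i\in\mathbb Z^d\setminus\{0\}$ with $k_i\cdot e_i=0$.

Our perturbations $w(t,x,\theta)$ depend on an auxiliary phase $\theta\in\T$, and $\langle\cdot\rangle$ denotes the average in $\theta$. H\"older norms are taken in $x$, uniformly in $\theta$. Given a step function $g(t)$, consider the system
\begin{equation}\label{sys}
\begin{aligned}
&\partial_t\bar u+\Div\big(\bar u\otimes\bar u+g^2\langle w\otimes w\rangle\big)+\nabla\bar p+L\bar u=0,\\
&\partial_tw+\bar u\cdot\nabla w+w\cdot\nabla\bar u+g\Div\big(w\otimes w-\langle w\otimes w\rangle\big)+\nabla\tilde p+Lw=0,
\end{aligned}
\end{equation}
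for divergence-free fields $\bar u(t,x)$ and $w(t,x,\theta)$. Add $g$ times the second equation to the first. This shows that $\bar u+g\,w|_{\theta=0}$ solves \eqref{NS} exactly on every interval where $g$ is constant.

\begin{prop}[Exact oscillations]\label{wave}
Let $(e,k)$ be one of the pairs $(e_i,k_i)$, and let $g:[0,r]\to[0,1]$ be a step function. Let $\mu\ge1$, $\omega\in\mathbb N$ and $\Phi>0$, and let $\eta>0$ be small enough. Suppose that a divergence-free field $u_0$ and a real function $\phi$ satisfy $|\nabla u_0|_2\le\eta/r$ and $|\phi|_2\le\Phi$, and that
\begin{equation}\label{hyp}
\mu\le\eta\omega,\qquad\Phi\omega^\alpha\mu r\le\eta,\qquad\omega^{2\gamma}r\le\eta .
\end{equation}
Then \eqref{sys} has a solution on $[0,r]$ with $\bar u(0)=u_0$ and $\int w\,dx=0$. It is smooth in $(x,\theta)$, continuous in $t$, and smooth up to the endpoints on each interval where $g$ is constant. Let $X$ be the flow of $\bar u$. For all $N,m\ge0$ and all functions $f$ on $\T^d$,
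\begin{gather}
\|\nabla\bar u\|_{N+\alpha}\lesssim_N\eta r^{-1}\mu^N,\qquad\|f\circ X^{-1}\|_{N+\alpha}\lesssim_N\mu^N|f|_{1/2},\label{w1}\\
\|w\|_{N+\alpha}\lesssim_N\Phi\omega^{N+\alpha},\qquad\|\RR w\|_\alpha\lesssim_m\Phi\omega^\alpha(\omega^{-1}+\eta^m),\label{w2}\\
\sup_{y,\theta}\big|w(t,X(t,y),\theta)-\phi(y)\cos(\omega k\cdot y+\theta)e\big|\lesssim\eta\Phi\omega^\alpha,\label{w3}\\
\big\|\langle w\otimes w\rangle-\tfrac12(\phi^2\circ X^{-1})\,e\otimes e\big\|_{N+\alpha}\lesssim_N\eta\Phi^2\omega^{2\alpha}\mu^N.\label{w4}
\end{gather}
\end{prop}

No smallness of $\Phi\omega r$ is assumed. This is what allows a wave to live for many of its own turnover times.

\subsection{Proof of the main iterative proposition}

\emph{Step 1: parameters.} Let $r=|I|$, and let $r'$ be the greatest length of a child of $I$. Then $r'\le r/n_q$. Put $l_*=M/D$ and
\[
\mu_j:=\epsilon_q^{-j/M}\Lambda_I\quad(0\le j\le M),\qquad\omega:=\Big\lfloor\frac{\epsilon_q^3}{\delta_{q+1}^{1/2}r'}\Big\rfloor,\qquad\kappa_l:=\epsilon_q^{l/2}\delta_{q+1}r .
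\]
We will use the inequalities
\begin{gather}
\mu_M\le\epsilon_q\omega,\qquad\omega\le\Lambda_{I'}\le\lambda_{q+1}\ \text{ for each child }I',\qquad\omega^{2\alpha}\le\epsilon_q^{-1/2},\label{p1}\\
\epsilon_q^{-1}\delta_{q+1}^{1/2}\mu_Mr\ll\epsilon_q,\qquad\omega^{2\gamma}r\ll\epsilon_q,\label{p2}\\
(\mu_{j-1}/\mu_j)^{N_0}\le\lambda_q^{-8},\qquad\lambda_q^{-5}\le\kappa_{l_*}\ll\delta_{q+2}r'.\label{p3}
\end{gather}
The first inequality in \eqref{p1} follows from $r/r'\ge n_q\gg\epsilon_q^{-5}$, and the others from the definitions. The first quantity in \eqref{p2} equals $\lambda_q^{2\sigma-\beta(b-1)}$. The second is at most $\lambda_q^{2\gamma b-\vartheta(1-\beta)}$, so \eqref{c0} applies. For \eqref{p3}, use $\lambda_q^{-3-\sigma}\le\epsilon_q^{l_*/2}\le\lambda_q^{-3}$, Lemma \ref{tree}(i) and $A\ge1$.

For $1\le j\le M$, let $t_j$ be the left endpoint of block $2j-1$ of children. Let $t_{M+1}$ be the left endpoint of the last child. By Proposition \ref{glue}(b), $\|\nabla u^\pm\|_{(\mu_0)}\lesssim\epsilon_q/r$ on $I$. We set $u=u^-$ before $t_1$ and $u=u^+$ from $t_{M+1}$ on. On each $[t_j,t_{j+1})$ we will use one wave to reduce one coordinate of the potential of $u^+-u$.

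\emph{Step 2: the induction on $j$.} For $1\le j\le M+1$, write $j=lD+i$ with $1\le i\le D$. We claim that $f_j:=u(t_j-)$ satisfies $u^+(t_j)-f_j=\PP\Div S_j$, where
\begin{equation}\label{ind}
\|\nabla f_j\|_{(\mu_{j-1})}\lesssim\frac{\epsilon_q}r,\qquad
\|S_j^{i'}\|_{(\mu_{j-1})}\lesssim\begin{cases}\kappa_{l+1},&i'<i,\\ \kappa_l,&i'\ge i.\end{cases}
\end{equation}
The constants may grow with $j$. This is harmless because $M$ is fixed. For $j=1$ the claim is Proposition \ref{glue}(c) with $R=0$.

Assume \eqref{ind} for some $j\le M$, and put $\mu=\mu_j$ and $P=P_\mu$. By \eqref{trunc} and \eqref{p3},
\begin{equation}\label{junk}
\|\RR(f_j-Pf_j)\|_{(\mu)}\lesssim\|\nabla(f_j-Pf_j)\|_{(\mu)}\lesssim\lambda_q^{-7},\qquad\|S_j^i-PS_j^i\|_{(\mu)}\lesssim\kappa_{l+1}.
\end{equation}

Let $g$ be the right-continuous step function that vanishes before $t_j$, rises by $1/n_q$ at the left endpoint of each child in block $2j-1$, and falls by $1/n_q$ at the left endpoint of each child in block $2j$. It equals $1$ between the two blocks, and $0$ near $t_{j+1}$. By Lemma \ref{tree}(iii),
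\[
\epsilon_qr\le\Gamma:=\int g^2\,dt\le r .
\]
Choose a constant $C_j\ge1$ with $|PS^i_j|_2\le\frac12C_j\kappa_l$, and define
\[
\phi:=\Big(\frac2\Gamma\big(C_j\kappa_l-PS_j^i\big)\Big)^{1/2},\qquad\Phi:=2\Big(\frac{2C_j\kappa_l}\Gamma\Big)^{1/2}.
\]
The binomial series gives $|\phi|_2\le\Phi$, and pointwise $\phi\ge\Phi/3$. By \eqref{p1},
\begin{equation}\label{amp}
\Phi\omega^\alpha\lesssim\epsilon_q^{-3/4}\delta_{q+1}^{1/2}.
\end{equation}
In view of \eqref{p1} and \eqref{p2}, Proposition \ref{wave} applies with initial time $t_j$, with $(e,k)=(e_i,k_i)$, $u_0=Pf_j$, and $\eta$ a constant multiple of $\epsilon_q$. We set
\[
u:=\bar u+g\,w|_{\theta=0}\qquad\text{on }[t_j,t_{j+1}).
\]
Then $f_{j+1}=\bar u(t_{j+1})$, and \eqref{w1} gives the first bound of \eqref{ind} for $j+1$.

Now apply Proposition \ref{glue}(c), with $R=g^2\langle w\otimes w\rangle$ and initial value $S_j+\RR(f_j-Pf_j)$. By \eqref{w1} and \eqref{w4} we have $\int\|R\|_{(\mu)}\lesssim\Gamma\Phi^2\lesssim\kappa_l$. Hence
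\begin{equation}\label{mean}
u^+-\bar u=\PP\Div S,\qquad\|S\|_{(\mu)}\lesssim\kappa_l\qquad\text{on }[t_j,t_{j+1}].
\end{equation}
Define
\[
\zeta:=\Big(PS_j^i+\frac12\phi^2\int_{t_j}^tg^2\Big)\circ X^{-1},\qquad\tilde S:=S-\zeta\,e_i\otimes e_i .
\]
By \eqref{w1}, $\|\zeta\|_{N+\alpha}\lesssim_N\kappa_l\mu^N$ for every $N$. Interpolation then gives $\|L\zeta\|_{(\mu)}\lesssim\mu^{2\gamma}\kappa_l$. We have
\[
(\partial_t+\bar u\cdot\nabla+L)\tilde S=\mathcal Q-(L\zeta)e_i\otimes e_i+g^2\Big(\langle w\otimes w\rangle-\frac12(\phi^2\circ X^{-1})e_i\otimes e_i\Big).
\]
The time integral of the $(\mu)$-norm of the right-hand side is
\[
\lesssim\big(\epsilon_q+\mu^{2\gamma}r+\epsilon_q\omega^{2\alpha}\big)\kappa_l\lesssim\kappa_{l+1}.
\]
Apply Proposition \ref{glue}(a) to each coordinate of $\tilde S$, using \eqref{junk} and \eqref{p3} for the initial values. We find that $\|\tilde S^{i'}(t_{j+1})\|_{(\mu)}$ is $\lesssim\kappa_{l+1}$ for $i'\le i$, and $\lesssim\kappa_l$ for $i'>i$. By the choice of $\phi$, the function $\zeta(t_{j+1})$ is the constant $C_j\kappa_l$, so it does not contribute to the divergence. Thus \eqref{ind} holds for $j+1$ with $S_{j+1}:=\tilde S(t_{j+1})$.

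\emph{Step 3: verification of (a)--(d).} Property (b) holds by construction. Let $I'$ be a child. Recall that $|I'|\ge r'/2$ and $\Lambda_{I'}\ge\omega\ge\mu_M\ge1$. By \eqref{w1}, \eqref{w2} and \eqref{amp}, all one-sided limits $f$ of $u$ satisfy
\[
\|\nabla f\|_{(\omega)}\lesssim\frac{\epsilon_q}r+\epsilon_q^{-3/4}\delta_{q+1}^{1/2}\omega\lesssim\frac{\epsilon_q^{9/4}}{r'}\ll\frac{\epsilon_{q+1}}{|I'|}.
\]
The jump at $t_{M+1}$ has potential $S_{M+1}$, and $\|S_{M+1}\|_{(\omega)}\lesssim\kappa_{l_*}\ll\delta_{q+2}r'$. Every other jump equals $\pm n_q^{-1}w|_{\theta=0}$, with the extra term $Pf_j-f_j$ at $t_j$. The potential of the extra term is $\ll\delta_{q+2}r'$ by \eqref{junk} and \eqref{p3}.

For the main term, use \eqref{w2} with $m=\lceil3/\sigma\rceil$, and use $\|\RR w\|_{N+\alpha}\lesssim\|w\|_{N-1+\alpha}$ for $N\ge1$. This gives
\begin{equation}\label{Rw}
\|\RR w\|_{(\omega)}\lesssim\Phi\omega^{\alpha-1}\lesssim\epsilon_q^{-4}\delta_{q+1}r'\ll n_q\delta_{q+2}r'.
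\end{equation}
This proves (a).

By \eqref{mean} and \eqref{p2},
\begin{equation}\label{meansmall}
\|u^+-\bar u\|_0+\mu_M^{-1}\|u^+-\bar u\|_1\lesssim\mu_M\delta_{q+1}r\ll\delta_{q+1}^{1/2}.
\end{equation}
The same bound holds for $u^+-u^-$. Together with \eqref{w2} and \eqref{amp}, this gives (c).

Finally, take $t^*$ between the first two blocks, where $j=1$ and $g=1$. The flow $X$ preserves volume and $\phi\ge\Phi/3$. So \eqref{w3} yields $\|w|_{\theta=0}\|_{L^2}\gtrsim\Phi\gtrsim\delta_{q+1}^{1/2}$. Property (d) now follows from \eqref{meansmall}, \eqref{mean} and \eqref{Rw}, since $r'\le\epsilon_q^5r$. \qed

\section{Gluing estimates}\label{sec4}

\begin{proof}[Proof of Proposition \ref{glue}]
(a) When $r\|\nabla u\|_0\le1$, the maximum principle gives
\[
\|f(t)\|_\alpha\lesssim\|f(t_0)\|_\alpha+\int_{t_0}^t\|h\|_\alpha .
\]
This is \cite[Proposition 3.3]{DR}, whose proof applies for every $d$ and every $\nu\ge0$. Apply it to $\partial^{\mathbf n}f$ for $|\mathbf n|\le N_0$. Since
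\[
\|[\partial^{\mathbf n},u\cdot\nabla]f\|_\alpha\lesssim\mu^{|\mathbf n|}\|\nabla u\|_{(\mu)}\|f\|_{(\mu)},
\]
Gronwall's inequality concludes the proof.

(b) A smooth solution exists locally, and it persists as long as $\nabla u$ is bounded. Its gradient solves the equation in (a) with $h=-(\nabla u)^2+\nabla^2\Delta^{-1}\tr(\nabla u)^2$. Here $\|h\|_{(\mu)}\lesssim\|\nabla u\|_{(\mu)}^2$, so a continuity argument gives the claim.

(c) The difference $z=u^+-\bar u$ solves
\begin{equation}\label{zeq}
\partial_tz+\PP(\bar u\cdot\nabla z+z\cdot\nabla u^+)+Lz=\PP\Div R .
\end{equation}
For any symmetric $S$, write $z[S]:=\PP\Div S=\Div S+\nabla\pi$. Put $\Omega_{lj}:=\Delta^{-1}(\partial_lz[S]_j-\partial_jz[S]_l)$. Then $\Omega$ is antisymmetric and $\partial_l\Omega_{lj}=z[S]_j$. Both $\pi$ and $\Omega$ are obtained from $S$ by multipliers of order zero. Using $\Div\bar u=0$, and summing over repeated indices, we have
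\begin{align*}
\bar u\cdot\nabla\partial_jS_{ij}&=\partial_j(\bar u\cdot\nabla S_{ij})-\partial_l(S_{ij}\partial_j\bar u_l),\\
\bar u\cdot\nabla\partial_i\pi&=\partial_i(\bar u\cdot\nabla\pi)-\partial_l(\pi\,\partial_i\bar u_l),\\
z[S]\cdot\nabla u^+_i&=\partial_l(\Omega_{lj}\partial_ju_i^+).
\end{align*}
Let $\mathcal M_{il}:=S_{ij}\partial_j\bar u_l+\pi\partial_i\bar u_l-\Omega_{lj}\partial_ju_i^+$ and $\mathcal Q[S]:=\RR\Div\mathcal M$. Then $\mathcal Q[S]$ is symmetric, $\|\mathcal Q[S]\|_{(\mu)}\lesssim\eta r^{-1}\|S\|_{(\mu)}$, and
\[
\PP(\bar u\cdot\nabla z[S]+z[S]\cdot\nabla u^+)=\PP\Div(\bar u\cdot\nabla S-\mathcal Q[S]).
\]

Define $S$ as the solution of the linear problem $(\partial_t+\bar u\cdot\nabla+L)S=R+\mathcal Q[S]$ with $S(t_0)=S_0$. It exists by Picard iteration, since $\mathcal Q$ is bounded on every $C^{N+\alpha}$. Then $z[S]$ solves \eqref{zeq} with the same datum as $z$, and the $L^2$ energy estimate gives $z[S]=z$. The bound on $S$ follows from (a) and Gronwall's inequality.
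\end{proof}

\section{Perturbation estimates}\label{sec5}

This section proves Proposition \ref{wave}. We work in the Lagrangian coordinates $y$ of the unknown mean flow $\bar u$. In these coordinates the phase remains $\omega k\cdot y+\theta$.

\subsection{Two-scale analytic norms}

On functions of $(y,\theta)\in\T^d\times\T$, introduce the commuting derivations
\[
Z_0:=\partial_\theta,\qquad Z=(Z_1,\dots,Z_d):=\mu^{-1}(\nabla-\omega k\,\partial_\theta).
\]
Note that $Z$ annihilates the phase. For $0\le\rho\le2$ we set
\[
|f|_\rho:=\sum_{\mathbf n\in\mathbb N_0^{d+1}}\frac{\rho^{|\mathbf n|}}{\mathbf n!}\|Z_0^{\mathbf n_0}\cdots Z_d^{\mathbf n_d}f\|_\alpha,\qquad|f|_{\rho,i}:=\sum_{i'\le i}\partial_\rho^{i'}|f|_\rho .
\]
For $f$ independent of $\theta$ this agrees with \eqref{an}. We have $\partial_\rho|f|_\rho=\sum_{n=0}^d|Z_nf|_\rho$ and $\nabla=\mu Z+\omega k\partial_\theta$. Consequently
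\begin{equation}\label{grad}
|\nabla f|_{\rho,i}\lesssim\omega|f|_{\rho,i+1},\qquad\text{with $\mu$ in place of $\omega$ if }\partial_\theta f=0 .
\end{equation}

By the Leibniz rule, the power series $|fh|_\rho$ is dominated coefficientwise by $|f|_\rho|h|_\rho$. So $|\cdot|_\rho$ and $|\cdot|_{\rho,1}$ are Banach algebra norms, and
\begin{equation}\label{tame}
|fh|_{\rho,i+1}\lesssim|f|_{\rho,i+1}|h|_{\rho,i}+|f|_{\rho,i}|h|_{\rho,i+1}\qquad(i=0,1).
\end{equation}
Mikhlin multipliers in $y$ commute with every $Z_n$. The same is true of $\langle\cdot\rangle$, and of the operator $\partial_\theta^{-1}$ on functions with zero average in $\theta$. All of these are therefore bounded in our norms, uniformly in $\rho$, $\mu$ and $\omega$.

Suppose that $\Div Y=0$ and $\langle Y\rangle=0$. Then $\omega k\cdot Y=-\mu\partial_\theta^{-1}Z\cdot Y$, so
\[
Y\cdot\nabla f=\mu\big(Y\cdot Zf-(\partial_\theta^{-1}Z\cdot Y)\partial_\theta f\big).
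\]
The large parameter $\omega$ has disappeared. By \eqref{tame},
\begin{equation}\label{null}
|Y\cdot\nabla f|_{\rho,1}\lesssim\mu\big(|Y|_{\rho,2}|f|_{\rho,1}+|Y|_{\rho,1}|f|_{\rho,2}\big).
\end{equation}

\subsection{Nonlocal operators in Lagrangian coordinates}

Let $X(y)=y+\xi(y)$, with $\xi$ periodic and $\nabla\xi$ small. Then $X$ is a diffeomorphism of $\T^d$. Write $F=\nabla X$, $B=F^{-1}$ and $J=\det F$. For a translation-invariant operator $\mathcal T$, put $\mathcal T_Xf:=(\mathcal T(f\circ X^{-1}))\circ X$. This operator depends on $X$ only through $F$, and it commutes with $\langle\cdot\rangle$.

\begin{lem}\label{conj}
Let $|\cdot|$ denote either $|\cdot|_\rho$ or $|\cdot|_{\rho,1}$. There is $c_1>0$ such that, if $|F-\Id|\le c_1$, then
\[
|Q_Xf|\lesssim|f|,\qquad|L_Xf|\lesssim\omega^{2\gamma}\big(|f|+\omega^{-1}|\nabla f|\big).
\]
If $X'$ is another such map, then $Q_X-Q_{X'}$ and $L_X-L_{X'}$ obey the same bounds with an additional factor $|F-F'|$.
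\end{lem}

\begin{proof}
Put $G=JBB^T$. The quantities $J-1$, $B-\Id$ and $G-\Id$ are convergent power series in $F-\Id$. They are therefore $O(c_1)$ and Lipschitz in $F$. Piola's identity reads $\Div_Xf=J^{-1}\Div(JBf)$. It shows that $Q_Xf=B^T\nabla\psi$, where $\Div(G\nabla\psi)=\Div(JBf)$. Equivalently,
\[
\nabla\psi=Q(JBf)-Q\big((G-\Id)\nabla\psi\big).
\]
A Neumann series gives both assertions about $Q_X$.

For $\tau>0$, consider the equation
\[
\tau^2J\psi-\Div(G\nabla\psi)=\tau h_0+\Div h_1 .
\]
When $F=\Id$, the map $(h_0,h_1)\mapsto(\tau\psi,\nabla\psi)$ is a Mikhlin multiplier, uniformly in $\tau$. By a Neumann series again, $\tau|\psi|+|\nabla\psi|\lesssim|h_0|+|h_1|$, and the solution operator is Lipschitz in $F$.

The function $\psi_\tau:=(-\Delta(\tau^2-\Delta)^{-1})_Xf$ solves this equation with $(h_0,h_1)=(0,-G\nabla f)$. The function $f-\psi_\tau$ solves it with $(h_0,h_1)=(\tau Jf,0)$. Thus
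\[
|\psi_\tau|\lesssim\min\{|f|,\tau^{-1}|\nabla f|\},
\]
and the corresponding Lipschitz bound holds. Now use the formula $L_Xf=c_\gamma\nu\int_0^\infty\tau^{2\gamma-1}\psi_\tau\,d\tau$, and split the integral at $\tau=\omega$. The tail converges because $2\gamma<1$.
\end{proof}

\subsection{Constructing the perturbation}

We look for $\bar u\circ X=U$ and $w\circ X=FY$, where $\xi$ and $U$ are independent of $\theta$, $\Div Y=0$ and $\langle Y\rangle=0$. With $H:=\nabla U$ and $\NN:=Y\cdot\nabla(FY)$, we will solve
\begin{equation}\label{lag}
\begin{aligned}
\partial_t\xi&=U,\\
\partial_tU&=(\nabla\Delta^{-1})_X\tr(HB)^2-L_XU-g^2(1-Q_X)\langle\NN\rangle,\\
\partial_tY&=-JB(1-Q_X)\big[2HY+g(\NN-\langle\NN\rangle)+L_X(FY)\big].
\end{aligned}
\end{equation}
The last right-hand side has zero average in $\theta$, and it is divergence-free by Piola's identity. The constraints on $Y$ are therefore preserved.

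The datum is $\UU_0=(0,u_0,Y_0)$. With $\Theta=\omega k\cdot y+\theta$, we take
\begin{align*}
Y_0&:=\frac1{\omega|k|^2}\Div\big(\phi\sin\Theta\,(e\otimes k-k\otimes e)\big)\\
&\phantom:=\phi\cos\Theta\,e+\frac{\sin\Theta}{\omega|k|^2}\big((k\cdot\nabla\phi)e-(e\cdot\nabla\phi)k\big).
\end{align*}
This field is divergence-free, with zero mean in $y$ and in $\theta$. Put $\Phi_*:=\Phi\omega^\alpha$. By \eqref{hyp},
\begin{equation}\label{Y0}
|Y_0|_{1,2}\lesssim\Phi_*,\qquad|Y_0-\phi\cos\Theta\,e|_1\lesssim\eta\Phi_* .
\end{equation}

Write \eqref{lag} as $\partial_t\UU=\mathcal F(t,\UU)$ for $\UU=(\xi,U,Y)$. The last two equations involve $\xi$ and $U$ only through their gradients. We may therefore work with $\xi$ and $U$ modulo constants, and recover the constants at the end by integrating in time. For $\frac12\le\rho\le1$ we use the norms
\[
\|\UU\|_\rho:=|\nabla\xi|_{\rho,1}+\frac r\eta|\nabla U|_\rho+\frac1{\Phi_*}|Y|_{\rho,1},\qquad\|\UU\|^+_\rho:=(1+\partial_\rho)\|\UU\|_\rho .
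\]
Then $\|\UU_0\|_\rho^+\lesssim1$.

\begin{lem}\label{lip}
If $\|\UU-\UU_0\|_\rho\le c_1$ and $\|\UU'-\UU_0\|_\rho\le c_1$, then
\begin{align*}
\|\mathcal F(t,\UU)\|_\rho&\lesssim\frac\eta r\big(1+\|\UU\|_\rho^+\big),\\
\|\mathcal F(t,\UU)-\mathcal F(t,\UU')\|_\rho&\lesssim\frac\eta r\Big(\|\UU-\UU'\|^+_\rho+\big(\|\UU\|^+_\rho+\|\UU'\|_\rho^+\big)\|\UU-\UU'\|_\rho\Big).
\end{align*}
\end{lem}

\begin{proof}
Let $W=1+\|\UU\|^+_\rho$. By \eqref{tame} and \eqref{null},
\begin{gather*}
|H|_\rho\lesssim\frac\eta r,\qquad|H|_{\rho,1}\lesssim\frac\eta rW,\qquad|FY|_{\rho,1}\lesssim\Phi_*,\\
|FY|_{\rho,2}\lesssim\Phi_*W,\qquad|\NN|_{\rho,1}\lesssim\mu\Phi_*^2W .
\end{gather*}
The bound on $|H|_{\rho,1}$ handles the first equation of \eqref{lag}.

The gradient of the second right-hand side is
\[
\big[(\nabla^2\Delta^{-1})_X\tr(HB)^2\big]F-\big[L_X(HB)\big]F-g^2\nabla(1-Q_X)\langle\NN\rangle .
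\]
The columns of $\nabla^2\Delta^{-1}h$ are obtained by applying $Q$ to $h$ times the coordinate vectors. So Lemma \ref{conj} and \eqref{grad} bound $\frac r\eta|\cdot|_\rho$ of these three terms by constant multiples of
\[
\frac\eta r,\qquad\omega^{2\gamma}W,\qquad\frac r\eta\mu^2\Phi_*^2W .
\]
In the last bound we used that $(1-Q_X)\langle\NN\rangle$ is independent of $\theta$. In the same way, $\Phi_*^{-1}|\cdot|_{\rho,1}$ of the three terms in the third equation is bounded by constant multiples of
\[
\frac\eta rW,\qquad\mu\Phi_*W,\qquad\omega^{2\gamma}W .
\]
By \eqref{hyp}, all six quantities are $\lesssim\eta W/r$.

For the difference, change one factor or one operator at a time. The coefficients $F,B,J$ and the operators $Q_X,L_X$ are Lipschitz in $|\nabla\xi|_{\rho,1}$. In each product above, at most one factor is measured in a norm that needs $\|\cdot\|_\rho^+$. This gives the second estimate.
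\end{proof}

Let $\rho(t)=1-\frac t{2r}$, and define
\[
\tn\UU:=\sup_{0\le t\le r}\|\UU(t)\|_{\rho(t)}+\frac1r\int_0^r\|\UU(t)\|^+_{\rho(t)}\,dt .
\]
The norm $\|\cdot\|_\rho$ is a power series in $\rho$ whose coefficients are seminorms. Also $\frac1r\int_s^rn\rho(t)^{n-1}dt\le2\rho(s)^n$. Minkowski's inequality and Fubini's theorem, applied term by term, therefore give
\begin{equation}\label{duh}
\tn{\textstyle\int_0^{\,\cdot}\mathsf G}\le4\int_0^r\|\mathsf G(t)\|_{\rho(t)}\,dt .
\end{equation}

Consider the paths that are continuous with values in $C^\infty$, obey the constraints on $Y$, and satisfy $\tn{\UU-\UU_0}\le c_1$. They form a complete metric space. By Lemma \ref{lip} and \eqref{duh}, the map $\UU\mapsto\UU_0+\int_0^t\mathcal F$ sends this space into the ball of radius $C\eta$ about $\UU_0$, and has Lipschitz constant at most $C\eta$. For small $\eta$ it has a fixed point. This is a solution of \eqref{lag}, smooth in $t$ where $g$ is constant, and
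\begin{equation}\label{close}
|F-\Id|_{1/2}\lesssim\eta,\qquad|H|_{1/2}\lesssim\frac\eta r,\qquad|FY-\phi\cos\Theta\,e|_{1/2}\lesssim\eta\Phi_* .
\end{equation}
The last bound uses \eqref{Y0}.

\subsection{Return to Eulerian coordinates}

Set $\bar u:=U\circ X^{-1}$ and $w:=(FY)\circ X^{-1}$. Then $X$ is the flow of $\bar u$, and $(\nabla\bar u)\circ X=HB$. Taking the divergence of the second equation of \eqref{lag} in Eulerian coordinates gives
\[
(\partial_t+\bar u\cdot\nabla+L)\Div\bar u=-\frac1{|\T^d|}\int\tr(\nabla\bar u)^2=-\frac1{|\T^d|}\int(\Div\bar u)^2 .
\]
Since $\Div u_0=0$, the maximum principle and Gronwall's inequality imply $\Div\bar u=0$. Hence $J=1$, and $\Div w=0$ by Piola's identity. Moreover
\[
(w\cdot\nabla w)\circ X=\NN,\qquad(\partial_tw+\bar u\cdot\nabla w+w\cdot\nabla\bar u)\circ X=2HY+F\partial_tY .
\]
So \eqref{lag} is precisely \eqref{sys}. The spatial mean of $w$ is conserved, and it vanishes initially.

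The map $X$ is uniformly bi-Lipschitz, and Eulerian derivatives correspond to $B^T\nabla$. By \eqref{close}, each such derivative costs a factor $\mu$ on functions independent of $\theta$, and a factor $\omega$ in general. This proves \eqref{w1} and the first bound in \eqref{w2}. The estimate \eqref{w3} is contained in \eqref{close}. Also by \eqref{close},
\[
\big|\langle FY\otimes FY\rangle-\tfrac12\phi^2e\otimes e\big|_{1/2}\lesssim\eta\Phi_*^2 .
\]
The function on the left is independent of $\theta$, so \eqref{w4} follows.

It remains to estimate $\RR w$. If $\langle f\rangle=0$, then
\[
f=k\cdot\nabla\frac{\partial_\theta^{-1}f}{\omega|k|^2}-\frac\mu{\omega|k|^2}\,k\cdot Z\partial_\theta^{-1}f .
\]
Apply this identity to $FY$, and then repeatedly to the last term. After $m$ steps we obtain
\[
FY=k\cdot\nabla W_1+W_2,\qquad\|W_1\|_\alpha\lesssim_m\Phi_*\omega^{-1},\qquad\|W_2\|_\alpha\lesssim_m\eta^m\Phi_* .
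\]
The field $(Fk)\circ X^{-1}$ is divergence-free, so
\[
w=\Div\big((W_1\otimes Fk)\circ X^{-1}\big)+W_2\circ X^{-1}.
\]
Both $\RR\Div$ and $\RR$ are bounded on $C^\alpha$. This gives the second bound in \eqref{w2}, and completes the proof of Proposition \ref{wave}. \qed

\section{Obstructions: proof of Theorem \ref{thm4}}\label{sec6}

In this section constants may depend on $v$, and $v_\ell$ denotes a standard spatial mollification at scale $\ell$. We use weak--strong uniqueness in the following form. Suppose that $\EE_v$ is finite and $\EE_v(t)\le\EE_v(t_0)$ for $t\ge t_0$. Let $V$ be a smooth solution with $V(t_0)=v(t_0)$. Testing the equation for $v$ against $V$ gives
\[
\|(v-V)(t)\|_{L^2}^2\le2\int_{t_0}^t\|\nabla V\|_0\|v-V\|_{L^2}^2 ,
\]
and therefore $v=V$ for as long as $V$ exists.

\subsection{Small singular sets and monotone energy}

The tensor $R_\ell=(v\otimes v)_\ell-v_\ell\otimes v_\ell$ is $O(\ell^{2\beta})$, as in \cite{CET}. Hence $\|v\|_{L^2}^2-\|v_\ell\|_{L^2}^2=O(\ell^{2\beta})$. Dropping the dissipation, which has a favorable sign, we also have
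\[
\frac d{dt}\frac12\|v_\ell\|_{L^2}^2\le\int R_\ell:\nabla v_\ell\lesssim\ell^{3\beta-1}.
\]
For $t<t'$, the choice $\ell=(t'-t)^{1/(1-\beta)}$ yields the one-sided bound
\[
\|v(t')\|_{L^2}^2-\|v(t)\|^2_{L^2}\le C(t'-t)^{s_\beta}.
\]
Now suppose that $\mathcal H^{s_\beta}(\BB(v))=0$. Cover $\BB(v)$ by finitely many disjoint open intervals $J$ with $\sum|J|^{s_\beta}<\varepsilon$. Use the one-sided bound on these intervals, and the energy equality on their complement. Letting $\varepsilon\to0$ and using Fatou's lemma, we see that $\EE_v$ is finite and non-increasing. Together with weak--strong uniqueness, this proves (a).

For (b), weak--strong uniqueness shows that after a regular time $v$ agrees with the maximal smooth solution. When $d=2$ that solution is global, because its vorticity stays bounded.

\subsection{A large set that supports no wild solution}

Let $h_j\to0$ rapidly. Let $K$ be the set of $t\in[\frac13,\frac23]$ that lie within $\frac12h_j^{1/\tau}$ of $h_j\mathbb Z$ for every $j$. Then $\dH K=\tau$; see \cite[Example 4.7]{Fa}. Put
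\[
\varepsilon:=\gamma\Big(\frac1\tau-1\Big),\qquad\varepsilon':=\frac{\beta\varepsilon}{2\beta+d}.
\]
Assume that $\beta<1-2\gamma$ is so close to $1-2\gamma$ that $\beta(1+\varepsilon')=1-2\gamma+c_2$ with $c_2>0$.

Let $v(0)=0$ and $\BB(v)\subset K$. For large $j$, put $\rho=h_j^{1/(2\gamma)}$. Then $K$ is covered by \emph{clusters} of length $\rho^{2\gamma+2\varepsilon}$, which are separated by \emph{gaps} of length at least $\frac12\rho^{2\gamma}$. Fix a nonnegative $\chi\in C_c^\infty(\mathbb R^d)$ with $\chi\ge1$ on the unit ball. Write $\chi_\rho=\rho^{-d}\chi(\cdot/\rho)$, and set
\[
E(t):=\max_x(\chi_\rho*|v|^2)(t,x),\qquad\bar E:=\rho^{\beta(2+\varepsilon)}.
\]
Suppose that $E\le\bar E$ on $[0,t_*]$. We will show that $E=o(\bar E)$ on this interval as $j\to\infty$, uniformly in $t_*$. By continuity it follows that $E\le\bar E$ on $[0,1]$ for all large $j$, and hence that $v\equiv0$.

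Mollifying at the scale $\ell'=\rho^{1+\varepsilon'}$ gives
\begin{equation}\label{sup}
\|v\|_0\lesssim(\ell')^\beta+(\rho/\ell')^{d/2}\bar E^{1/2}\lesssim\rho^{1-2\gamma+c_2}.
\end{equation}
Since $\varepsilon'<\varepsilon/2$, we also have $\bar E^{1/2}\le\rho^{1-2\gamma+c_2}$.

\emph{Clusters.} Let $\ell=\rho^{1+\varepsilon}$. Since $\beta<2\gamma$, the equation gives
\[
\|\partial_tv_\ell\|_0\lesssim\ell^{\beta-1}\|v\|_0+\ell^{\beta-2\gamma}.
\]
By \eqref{sup}, the oscillation in time of $v_\ell$ over a cluster is $\lesssim\ell^\beta$. The same is then true of $v$. As $\ell^\beta=o(\bar E^{1/2})$, the quantity $E$ changes by $o(\bar E)$ within each cluster.

\emph{Gaps.} Here $v$ is smooth, and
\[
(\partial_t+L)|v|^2+\mathcal D=-\Div\big((|v|^2+2p)v\big),\qquad\mathcal D(x):=c\,\nu\int_{\mathbb R^d}\frac{|v(x)-v(x-z)|^2}{|z|^{d+2\gamma}}dz .
\]
We need three estimates. First, the Cauchy--Schwarz inequality applied with the kernel of $P_{1/\rho}$ gives
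\[
\rho^{2\gamma}\mathcal D\gtrsim|v-P_{1/\rho}v|^2\ge\tfrac12|v|^2-\|P_{1/\rho}v\|_0^2 .
\]

Second, we use Duhamel's formula $v(t)=-\int_0^te^{-(t-s)L}\PP\Div(v\otimes v)\,ds$. The part of $e^{-sL}\PP\Div$ at a dyadic frequency $\lambda\ge1$ has a kernel on $\mathbb R^d$ bounded by $C\lambda^{d+1}e^{-cs\lambda^{2\gamma}}(1+\lambda|x|)^{-d-1}$. For $\lambda\lesssim1/\rho$, the convolution of this bound with $|v|^2$ is $\lesssim\lambda e^{-cs\lambda^{2\gamma}}\bar E$. Integrating in $s$ and summing over $\lambda$, we get
\[
\|P_{1/\rho}v\|_0\lesssim\rho^{2\gamma-1}\bar E=o(\bar E^{1/2}).
\]

Third, on a ball of radius comparable to $\rho$, the quadratic mean of $p=-\Delta^{-1}\Div\Div(v\otimes v)$ is $\lesssim\log(1/\rho)\|v\|_0\bar E^{1/2}$. This follows from $L^2$ boundedness for the part of $v\otimes v$ on the doubled ball, and from the kernel bound $C|x|^{-d}$ on the $O(\log(1/\rho))$ remaining dyadic annuli. By \eqref{sup},
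\[
\big\|\nabla\chi_\rho*\big((|v|^2+2p)v\big)\big\|_0\lesssim\rho^{-1}\log(1/\rho)\|v\|_0\bar E=o(\rho^{-2\gamma}\bar E).
\]

Convolve the local energy identity with $\chi_\rho$, and evaluate it at a maximum point of $\chi_\rho*|v|^2$. At such a point the term involving $L$ is nonnegative. The three estimates then give
\[
E'\le\rho^{-2\gamma}\big(-cE+o(\bar E)\big)
\]
almost everywhere in the gaps, and also before the first cluster and after the last. So each gap multiplies $E$ by at most $e^{-c/2}$, up to an error $o(\bar E)$, and each cluster adds $o(\bar E)$. Since $E(0)=0$, summing a geometric series gives $E=o(\bar E)$ on $[0,t_*]$. This proves (c). \qed

\appendix
\section{Geometric preliminaries}

\begin{proof}[Proof of Lemma \ref{tree}]
Before choosing $b$, fix $s_1<\dH K$ and $s_2>\dP K$ with $s_1(1-\beta)>2\beta$ and $s_1>\vartheta s_2$.

\emph{A measure.} We first find a nonzero measure $\mm$ on $K$ such that
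\begin{equation}\label{meas}
\mm(J)\le|J|^{s_1},\qquad\mm([t-h,t+h])\gtrsim h^{s_2},
\end{equation}
for all intervals $J$, all $t\in\supp\mm$ and all $0<h\le1$.

Frostman's lemma gives a measure satisfying the first bound. By the characterization of packing dimension through box dimension, $K$ is a countable union of compact sets of upper box dimension less than $s_2$; see \cite{Fa} for both facts. Restrict the measure to one of these sets, say $K'$, that has positive mass. The sum of $|J|^{s_2}$ over the dyadic intervals of length at most $1$ that meet $K'$ is finite. Choose $c>0$ so that $c$ times this sum is less than the mass of $K'$.

Run through these dyadic intervals in a sequence containing each of them infinitely often. Whenever the current mass of $J$ is less than $c|J|^{s_2}$, delete it. Each interval accounts for at most one nontrivial deletion, so the limiting measure $\mm$ is nonzero. Every dyadic $J$ of length at most $1$ has either $\mm(J)=0$ or $\mm(J)\ge c|J|^{s_2}$. This implies \eqref{meas}.

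\emph{Cores.} Put $m_q:=2\lambda_q^{-(1-\beta)(s_1-\sigma)}$, and let $P$ be a closed interval with $\mm(P)=m_q$. Choose $t\in\supp\mm$ dividing $P$ into two halves of equal mass. By \eqref{meas}, the interval $[t-h,t+h]$ has mass greater than $m_q$ for some $h\lesssim m_q^{1/s_2}$. It is then not contained in $P$, so it contains one of the halves, which we call $P'$.

Define the \emph{core} of $P$ to be a closed interval $I\subset P'$ that maximizes $\mm(I)|I|^{-\sigma}$. A maximizer exists because $\sigma<s_1$, and its endpoints lie in $\supp\mm$. Since $|P'|\le1$, we have
\[
|I|^{s_1}\ge\mm(I)\ge\tfrac12m_q|I|^\sigma .
\]
This is the lower bound in (i). The upper bound follows from $|I|\le h$ and $s_1-\sigma>\vartheta s_2$. We also obtain
\begin{equation}\label{core}
\mm(I)\ge\tfrac12m_q\lambda_q^{-\sigma},\qquad\mm(J)\le\mm(I)\Big(\frac{|J|}{|I|}\Big)^\sigma\quad\text{for all intervals }J\subset I .
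\end{equation}
Let $I_0$ be the core of any interval of mass $m_0$.

\emph{Children.} Given $I\in\II_q$, cut from it $n^*=\lfloor\mm(I)/m_{q+1}\rfloor$ consecutive pieces of mass $m_{q+1}$. By \eqref{core} and the definition of $n_q$,
\[
n^*\gtrsim\lambda_q^{s_1(1-\beta)(b-1)-2\sigma},\qquad n_q\lesssim\lambda_q^{2\beta(b-1)+6\sigma}.
\]
Since $\sigma=(b-1)^2$ and $s_1(1-\beta)>2\beta$, we have $n_q\ll n^*$.

The lengths of the cores of these pieces fall into $O(\log\lambda_q)$ dyadic classes. Keep the pieces in the most populous class. After discarding at most $4M$ of them, divide them into $4M+1$ consecutive groups of equal size. This size is $\gtrsim n^*/\log\lambda_q$, and so it exceeds $n_q$. As children of $I$, take $n_q$ cores from each of the groups $1,3,\dots,4M-1$, and one core from the last group. Then (ii) holds.

Between two consecutive blocks lie all the pieces of an even-numbered group. Their total mass is $\gtrsim\mm(I)/\log\lambda_q$. The separating interval therefore meets $K$. By \eqref{core}, its length is $\gtrsim(\log\lambda_q)^{-1/\sigma}|I|$, which exceeds $\epsilon_q|I|$ for large $a$. This proves (iii).
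\end{proof}

\end{document}
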